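# Exact typical magnetization of random XY spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk spontaneous magnetization of XY spin chains with quenched disorder is studied. Its geometric mean is found in closed form, throughout the ordered phase and at any disorder strength, for an Ising chain and for an anisotropic chain in a Gaussian transverse field. The derivation uses a Toda flow that leaves the bulk disorder stationary. The random field splits the anisotropy transition into two transitions, each with the Ising singularity. For general weak disorder the Ising magnetization is proved to follow the universal function $e^{\psi(\delta)/8}$, where $\psi$ is the digamma function and $\delta$ is the distance from criticality.

---

The spontaneous magnetization of the pure transverse Ising and XY chains has long been known in closed form [1]. Quenched disorder leaves these chains equivalent to free fermions, and exact distributions are available for the magnetization of an end spin [2]. A bulk spin is much harder to treat, because it is a product of arbitrarily many fermion operators.

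McKenzie [3] reduced the weakly disordered transitions to a Dirac equation with a random mass. He obtained the density of states and the thermodynamics as exact functions of $\delta$, and noted that the magnetization was beyond this method. He also argued that a transverse field alters the anisotropy transition. Bunder and McKenzie [4] later concluded that a random field destroys that transition, while the spectra of two-channel chiral wires show two critical points [5]. Fisher's decimation method [6] describes the magnetization for $\delta\to0$, but not its crossover to the pure behavior. Chelkak, Hongler, and Mahfouf [7] expressed the magnetization of a layered Ising model through Hankel determinants, leaving their evaluation for random couplings open. I know of no earlier closed formula for the bulk order parameter of a chain with independent random couplings.

This Letter derives such formulas and proves that their Ising scaling limit is universal. The Hamiltonian is

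$$
H=-\sum_{i=1}^{N}J^x_i\sigma^x_{i-1}\sigma^x_i-\sum_{i=2}^{N-1}J^y_i\sigma^y_{i-1}\sigma^y_i-\sum_{i=1}^{N-1}h_i\sigma^z_i . \tag{1}
$$

The conserved end spins $\sigma_0^x,\sigma_N^x$ are set to $+1$, and $m_k=\langle\sigma^x_k\rangle$ in the ground state. In the ordered phase $m_k$ will be shown to converge almost surely to a limit $m$ as both ends recede. The *typical magnetization* is $m_{\rm typ}=\exp\mathbb E\ln m$, where $\mathbb E$ is the disorder average. By the ergodic theorem it equals the geometric mean over the sites of a single infinite sample.

Let $\chi_a$ be the square root of a chi-squared variable with $a>0$ degrees of freedom, where $a$ need not be an integer. Two families of independent couplings will be solved.

- **Family I** ($w=1$). Here $J_i^y=0$, $J_i^x\sim\chi_a$, and $h_i\sim\chi_b$. For $a=b$ this is Dyson's distribution [8].
- **Family II** ($w=2$, with $a,b>1$). The fields $h_i$ are standard normal. The pair $(J^x_i,J^y_i)$ is distributed as $(\chi_a,\chi_{b-1})$ for odd $i$ and as $(\chi_{a-1},\chi_b)$ for even $i$.

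The main result is that, for $a-b>w-1$,

$$
\boxed{\;\ln m_{\rm typ}=\frac18\sum_{j=0}^{w-1}\left[\psi\Big(\frac{a-b-j}{2}\Big)-\psi\Big(\frac{a-j}{2}\Big)\right].\;} \tag{2}
$$

For $a-b<w-1$ the magnetization at the center of the chain vanishes exponentially in $N$, in probability.

The second result concerns any Ising chain ($J^y=0$) with independent, identically distributed bonds $J_i>0$ and, independently of them, such fields $h_i>0$. Following Fisher, put

$$
s^2=\operatorname{var}\ln J+\operatorname{var}\ln h,\qquad \delta=(\mathbb E\ln J-\mathbb E\ln h)/s^2 .
$$

Suppose that $\delta$ stays in a compact subset of $(0,\infty)$. Suppose also that $\mathbb E\exp(|\ln J-\mathbb E\ln J|/s)$ and its analogue for $h$ stay bounded. This allows a truncated Gaussian field with uniform bonds. Then, as $s\to0$,

$$
\ln m_{\rm typ}=\tfrac18\left[\psi(\delta)+\ln 2s^2\right]+O\big(s\ln(1/s)\big). \tag{3}
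$$

For the random-field chain of Ref. [3], $\delta=|\Delta|/D$ and $s^2=D/v_F$ to leading order. Table I collects the results.

**Table I.** Typical magnetization. In the first three rows $\delta=(a-b)/2$. In the last two the limit $s\to0$ is taken first.

| Chain | Range | $\ln m_{\rm typ}$ | Leading singularity |
|---|---|---|---|
| Family I | $\delta>0$ | $\frac18[\psi(\delta)-\psi(\frac a2)]$ | $-1/(8\delta)$ |
| Family II | $\delta>\frac12$ | $\frac14[\psi(2\delta-1)-\psi(a-1)]$ | $-1/[8(\delta-\frac12)]$ |
| Family II, field removed | $\delta>0$ | $\frac18[2\psi(\delta)-\psi(\frac a2)-\psi(\frac{a-1}2)]$ | $-1/(4\delta)$ |
| Ising, weak disorder | $\delta>0$ | $\frac18[\psi(\delta)+\ln2s^2]$ | $-1/(8\delta)$ |
| Anisotropy, $h=0$, weak disorder | $\delta>0$ | $\frac14[\psi(\delta)+\ln2s^2]$ | $-1/(4\delta)$ |

*The magnetization as a determinant.* Introduce the Majorana operators $c_j=(\prod_{l<j}\sigma^z_l)\sigma^x_j$ and $d_j=(\prod_{l<j}\sigma^z_l)\sigma^y_j$ [9]. Then

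$$
H=-i\sum_{p,q=1}^N c_pB_{pq}d_{q-1},\qquad B_{pp}=J^x_p,\quad B_{p,p+1}=-h_p,\quad B_{p,p+2}=J^y_{p+1}.
$$

The matrix $B$ is upper triangular with $w$ superdiagonals. Put $G=B^TB$, $A=G^{1/2}$, and $U=BA^{-1}$. In a ground state $\langle ic_pd_{q-1}\rangle=U_{pq}$.

Since $\sigma_0^x\sigma_k^x=\prod_{p\le k}ic_pd_{p-1}$, Wick's theorem gives its expectation as $\det U_{[k]}$, where $[k]$ denotes the leading $k\times k$ block. As $\det U=1$, the end spins are parallel in the ground states, so $m_k=\det U_{[k]}$.

Define

$$
\tau(t)=\ln\det (G^t)_{[k]},\qquad S_r(t)=\tau(t+r)-2\tau(t)+\tau(t-r).
$$

By the Cauchy–Binet formula $e^{\tau}$ is a positive sum of exponentials, so $\tau$ is convex and $S_r\ge0$. Because $U^T=AB^{-1}$ and $B$ is triangular, $m_k=\det A_{[k]}/\det B_{[k]}$. Equivalently,

$$
-2\ln m_k=S_{1/2}(\tfrac12). \tag{4}
$$

For $w=1$ this is the formula of Ref. [7].

Second differences with an integer step are elementary. Cut $B$ after row and column $k$, and write

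$$
B=\begin{pmatrix}B_1&E\\0&B_2\end{pmatrix},\qquad Y=B_1^{-1}E,\qquad Y'=EB_2^{-1}.
$$

Block multiplication gives

$$
S_1(0)=\ln\det(1+Y'Y'^T),\qquad S_1(1)=\ln\det(1+Y^TY). \tag{5}
$$

Also $S_1(t)=\int(1-|t'-t|)_+\,\tau''(t')\,dt'$, so that

$$
S_1(t)\le S_1(0)+S_1(1)\qquad(0\le t\le1). \tag{6}
$$

*The Toda flow.* The half step in (4) can be related to the integer step by the flow that interpolates the QR algorithm [10]. Let $\tilde G=BB^T$. Factor $G^{t/2}=OR$ and $\tilde G^{t/2}=\tilde O\tilde R$, with $O,\tilde O$ orthogonal and $R,\tilde R$ upper triangular with positive diagonal. Set $B(t)=\tilde O^TBO$.

From $BG^{t/2}=\tilde G^{t/2}B$ and its transpose,

$$
B(t)=\tilde RBR^{-1},\qquad B(t)^T=RB^T\tilde R^{-1}.
$$

Hence $B(t)$ has the same band shape as $B$, and

$$
B_{pp}(t)=\frac{\tilde R_{pp}}{R_{pp}}B_{pp},\qquad B_{p,p+w}(t)=\frac{R_{p+w,p+w}}{\tilde R_{pp}}B_{p,p+w}. \tag{7}
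$$

Its Gram matrix is $G(t)=O^TGO$, so $G^{t+t'}=R^TG(t)^{t'}R$. Taking leading minors shows that the function $\tau$ belonging to $B(t)$ is $\tau(t+\cdot)-\tau(t)$. The flow therefore translates every $S_r$.

Now $S_1(0)=S_{1/2}(-\frac12)+2S_{1/2}(0)+S_{1/2}(\frac12)$. With (4) and (5) this gives an identity valid for every sample:

$$
m_k[B(-1)]\;m_k[B(-\tfrac12)]^2\;m_k[B]=\det(1+Y'Y'^T)^{-1/2}. \tag{8}
$$

To prove (2), I compute the mean logarithm of the right side and show that the three chains on the left have the same bulk statistics.

*The inverse of $B$.* For the infinite chain, let $B^{-1}$ be the formal upper triangular inverse. The inverse of a truncation of $B$ is the truncation of $B^{-1}$. Divide $B$ into $w\times w$ blocks starting at row 1. Call the diagonal blocks $D_n$ and their right neighbors $C_n$.

Write $\mathcal W(p)$ for the Wishart law on positive $w\times w$ matrices, with density proportional to $(\det X)^{(p-w-1)/2}e^{-\operatorname{Tr}X/2}$ for $p>w-1$. Two standard facts are needed [11].

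(i) The upper triangular Cholesky factor $T$ of $T^TT\sim\mathcal W(p)$ has independent entries. They are $\chi_p,\dots,\chi_{p-w+1}$ on the diagonal and standard normal above it.

(ii) Let $M$ have density proportional to $(\det M)^{(p-w-1)/2}\det(1-M)^{(q-w-1)/2}$ on $0<M<1$. If $T$ is an independent Cholesky factor of $\mathcal W(p+q)$, then $T^TMT\sim\mathcal W(p)$.

By (i), both families have $D_n^TD_n\sim\mathcal W(a)$ and $C_nC_n^T\sim\mathcal W(b)$. These laws are rotation invariant. Multiplying a fixed row vector by $C_n$ therefore multiplies its length by $\chi_b$, and multiplying it by $D_n^{-1}$ divides its length by $\chi_{a-w+1}$.

The blocks of $B^{-1}$ are $\pm D_n^{-1}C_nD_{n+1}^{-1}\cdots C_{n'-1}D_{n'}^{-1}$. The length of each of their rows is thus a product of independent variables, with growth rate per site

$$
\gamma=\frac1{2w}\left[\psi\Big(\frac b2\Big)-\psi\Big(\frac{a-w+1}2\Big)\right]. \tag{9}
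$$

Until further notice let $a-b>w-1$, which means $\gamma<0$. Then $\mathbb E(\chi_b/\chi_{a-w+1})^\kappa<1$ for small $\kappa>0$. Consequently the $\ell^2$ norm of each row and column of $B^{-1}$ has a finite moment of order $\kappa$. It follows that $\ln(1+\|Y\|)$ and $\ln(1+\|Y'\|)$ are integrable in the infinite chain. For the finite chain, Jensen's inequality applied to $\|B\|^2$ and $\|B^{-1}\|^\kappa$ gives

$$
\mathbb E\|\ln G\|=O(\ln N). \tag{10}
$$

Let $V_n$ be the nonzero $w\times w$ corner of $Y'Y'^T$, for the cut after block $n$ of the infinite chain. It obeys

$$
V_n=C_n\left[D_{n+1}^T(1+V_{n+1})^{-1}D_{n+1}\right]^{-1}C_n^T .
$$

This is a matrix Kesten recursion, which can be solved as in Ref. [12]. Suppose that $V_{n+1}$ has density proportional to

$$
(\det V)^{(b-w-1)/2}\det(1+V)^{-a/2}. \tag{11}
$$

Then $M=(1+V_{n+1})^{-1}$ has the density in (ii) with $p=a-b$ and $q=b$. The square bracket is therefore distributed as $\mathcal W(a-b)$. Given $\Sigma=C_nC_n^T$, the density of $V_n$ is proportional to

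$$
(\det\Sigma)^{p/2}(\det V)^{-(p+w+1)/2}e^{-\operatorname{Tr}\Sigma V^{-1}/2}.
$$

Averaging over $\Sigma\sim\mathcal W(b)$ returns (11). The recursion is affine in $V$ and the products of $C_nD_{n+1}^{-1}$ tend to zero, so its fixed law is unique. Thus $V_n$ has the law (11). Taking determinants in (ii) and using (i),

$$
\mathbb E\ln\det(1+V_n)=\sum_{j=0}^{w-1}\left[\psi\Big(\frac{a-j}2\Big)-\psi\Big(\frac{a-b-j}2\Big)\right]. \tag{12}
$$

*Stationarity of the disorder.* Laws like that of family I are known Gibbs measures of Toda lattices [13]. What is needed here is stationarity for both bandwidths, on an open chain, under a flow whose generator is singular at zero energy. Take $N$ even.

Differentiating the QR factorization gives $(O^T\dot O)_{qj}=\frac12\operatorname{sgn}(q-j)[\ln G(t)]_{qj}$, and likewise for $\tilde O$. Let $K=\frac12(B^T)^{-1}\ln G$, the gradient of $\frac18\operatorname{Tr}(\ln G)^2$. Then $K^TB=\frac12\ln G$ and $BK^T=\frac12\ln\tilde G$. The flow takes the Hamiltonian form [10]

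$$
\dot B_{ij}=\sum_{p,q}\Pi_{ij,pq}K_{pq},\qquad \Pi_{ij,pq}=[\operatorname{sgn}(q-j)+\operatorname{sgn}(p-i)]\,B_{iq}B_{pj}.
$$

The array $\Pi$ is antisymmetric and vanishes unless both $(i,j)$ and $(p,q)$ lie in the band. Derivatives of $K$ therefore drop out of the divergence with respect to the band entries. That divergence equals

$$
\sum_{p,q}B_{pq}K_{pq}\Big[\sum_i\operatorname{sgn}(p-i)+\sum_j\operatorname{sgn}(q-j)\Big],
$$

where $i$ runs over the band in column $q$ and $j$ over the band in row $p$.

Away from the ends the two inner sums are $w-2(q-p)$ and $2(q-p)-w$, and they cancel. In general the bracket is $(p+w-N)_+-(w+1-q)_+$. The divergence is then a combination of at most $2w$ diagonal entries of $\ln G(t)$ and $\ln\tilde G(t)$. It is $O(\|\ln G\|)$, uniformly in $N$.

The probability density of $B$ is proportional to

$$
e^{-\operatorname{Tr}G/2}\prod_pB_{pp}^{a-1}\prod_p|B_{p,p+w}|^{b-1},
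$$

with an extra factor $\prod_{p\ {\rm even}}B_{pp}^{-1}\prod_{p\ {\rm even}}B_{p,p+2}^{-1}$ in family II. The trace is conserved, and $\det R=\det\tilde R$. By (7), the products therefore change only through a bounded number of factors $R_{pp}$ and $\tilde R_{pp}$ at the ends. For example, the extra factor is multiplied by $R_{22}/\tilde R_{NN}$. Each such factor has logarithm at most $|t|\,\|\ln G\|/2$ in modulus.

Liouville's formula and (10) now show that, for $|t|\le1$, the law of $B(t)$ has relative entropy $O(\ln N)$ with respect to the law of $B$.

The rows of $B$ are independent, so this entropy is superadditive over disjoint sets of rows. Choose the cut $k$ uniformly among the multiples of $w$. The $\ell$ rows nearest to it then carry a mean relative entropy $O(\ell N^{-1}\ln N)$. By Pinsker's inequality, **$B(t)$ seen from $k$ converges in law to the original infinite chain** as $N\to\infty$.

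*The thermodynamic limit.* Local convergence of the couplings must be converted into convergence of $m_k$. Place the cut at the origin of $\mathbb Z$ and extend finite matrices by the identity. Let $P$ project onto the left of the cut, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma.** Let finite upper triangular matrices of bandwidth $w$ with positive diagonal converge entrywise to $B^\infty$, with $\|Y\|_2$ bounded. Suppose that $B^\infty$ has positive diagonal, that $|B^\infty_{pq}|^2=O(1+|p|)$, and that the rows of its formal inverse are in $\ell^2$. Then the magnetization at the cut converges to a limit depending only on $B^\infty$.

*Proof.* Put $Z=U^TPU-P$. Then $m^2=\det(1-PZ^2P)$, so it suffices to prove that $Z$ converges in $\|\cdot\|_2$.

Regarded as a full matrix, $Y=B^{-1}PB-P$. Hence $A(P+Y)=(P+Z)A$. Adding the transpose gives

$$
AZ+ZA=AY+Y^TA,
$$

an equation of the type used to control polar factors in Ref. [14]. In an eigenbasis of $A$, with eigenvalues $\lambda_\alpha$, the solution is $Z=X+X^T$, where

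$$
X_{\alpha\beta}=\frac{\lambda_\alpha Y_{\alpha\beta}}{\lambda_\alpha+\lambda_\beta}=\frac{(GY)_{\alpha\beta}}{\lambda_\alpha(\lambda_\alpha+\lambda_\beta)} .
$$

Define $X^\epsilon$ by adding $\epsilon^3$ to the last denominator. Then

$$
|(X-X^\epsilon)_{\alpha\beta}|\le|Y_{\alpha\beta}|\min(1,\epsilon^3/\lambda_\beta^2).
$$

Only $w$ columns of $Y$ are nonzero. If $P_0$ projects onto them,

$$
\|X-X^\epsilon\|_2\le\|Y\|_2\left(\epsilon+\|P_0\,\mathbf 1_{A\le\epsilon}\|_2\right). \tag{13}
$$

The growth condition makes finitely supported vectors analytic for $G^\infty$. They therefore form a core, and $G\to G^\infty$ in the strong resolvent sense [15]. The matrix $GY=B^T(PB-BP)$ has a fixed finite support and converges. The matrix $X^\epsilon$ is obtained by applying to it a bounded continuous function of $G\otimes1$ and $1\otimes G$. So $X^\epsilon$ converges in $\|\cdot\|_2$ to a limit determined by $B^\infty$.

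Finally, $G^\infty$ has no kernel. A null vector would be a limit of finitely supported vectors $v$ with $B^\infty v\to0$. Pairing $B^\infty v$ with the rows of the inverse shows that each component of $v$ tends to zero.

The upper limit of $\|P_0\mathbf 1_{A\le\epsilon}\|_2$ is at most its value for $A^\infty$, which thus vanishes as $\epsilon\to0$. With (13), this proves the lemma. ∎

The lemma applies almost surely to truncations of the infinite chain, and so defines $m$. By (8), $0\le-2\ln m_k\le S_1(0)$. The right side increases to an integrable limit as the chain grows, so $\mathbb E\ln m_k$ converges too.

*The ordered phase.* Take $t\in\{-1,-\frac12,0\}$ and the random cut $k$ used above. For the chain $B(t)$, the quantity $\ln\det(1+Y^TY)$ equals $S_1(t+1)$. By (5) and (6) it is bounded in probability.

Along any subsequence we may therefore pass to a further one on which $\|Y\|_2$ and $B(t)$, seen from $k$, converge jointly in law. Skorokhod's representation and the lemma then show that $m_k[B(t)]$ converges in law to $m$.

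Each factor on the left of (8) is at most one. Hence each variable $-2\ln m_k[B(t)]$ is bounded by $\ln\det(1+V_{k/w})$, which has a fixed integrable law. We may thus average the logarithm of (8) and let $N\to\infty$, obtaining

$$
(1+2+1)\,\mathbb E\ln m=-\tfrac12\,\mathbb E\ln\det(1+V_n). \tag{14}
$$

With (12), this is (2) at the sites divisible by $w$. In family II, reflection about the middle of a bond preserves the disorder and exchanges the two sublattices. So (2) holds at every site.

*The disordered phase.* Now let $a-b<w-1$, so that $\gamma>0$. Apply Cramér's bound to the $O(N^2)$ products described above (9). It shows that the inverse of a truncation of length $n$ has norm $e^{\gamma n+o(n)}$ in probability. The norm is monotone in the interval, so the alignment with the blocks is immaterial.

Let $\lambda=\|B^{-1}\|^{-1}$, with unit singular vectors satisfying $Bv=\lambda u$ and $B^Tu=\lambda v$. Triangularity gives

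$$
|Pu|\le\lambda\|B_1^{-1}\|,\qquad |(1-P)v|\le\lambda\|B_2^{-1}\| .
$$

At the central cut both bounds are $e^{-\gamma N/2+o(N)}$. Since $Uv=u$ and no singular value of $U_{[k]}$ exceeds one,

$$
m_k\le\frac{|PUPv|}{|Pv|}\le\frac{|Pu|+|(1-P)v|}{|Pv|}\le e^{-\gamma N/2+o(N)} .
$$

*Weak disorder.* Equation (3) is proved by comparing the given chain with family I. The hypotheses give $\mathbb E(h/J)^\kappa<1$ for small $\kappa$, so the thermodynamic limit exists as above. Below, $c$ denotes constants independent of $N$, $k$, and $s$.

Put $x_{2i-1}=\ln J_i^2$ and $x_{2i}=-\ln h_i^2$. Regard $f=\ln m_k$ as a function of the $x_n$, with $g_n=\partial_nf$. The comparison rests on the bounds

$$
0\le g_n\le4|f|,\qquad |\partial_n^2f|\le4g_n,\qquad|\partial_n^3f|\le18g_n, \tag{15}
$$

$$
\Big|\sum_n(-1)^n\partial_n^2f\Big|\le c\Big(\frac{|f|}{\eta}+\eta\sum_ng_n\Big)\qquad(0<\eta\le1). \tag{16}
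$$

To prove them, write $x_n=u_{n+1}-u_n$. Put $W=\operatorname{diag}(e^{u_{2i-1}})$ and $L=\nabla^T\operatorname{diag}(e^{u_{2i}})\nabla$, where $\nabla$ has $1$ on its diagonal and $-1$ just above it. Then $G=W^{-1/2}LW^{-1/2}$, and

$$
f=\ln\det\Gamma_{[k]}-\frac12\sum_{n\le2k}u_n,\qquad
\Gamma=W^{1/2}AW^{1/2}=\frac2\pi\int_0^\infty\big(W^{-1}+\omega^2L^{-1}\big)^{-1}d\omega .
$$

The integral is the usual one for a matrix geometric mean [16].

When all $|\operatorname{Im}u_n|<\pi/2$, the matrices $W$ and $L$ have positive definite real parts. Sums and inverses preserve this property, so $f$ is analytic there. If also all $\operatorname{Im}u_n\ge0$, then $\operatorname{Im}\Gamma\ge0$, because each inversion reverses the sign of the imaginary part.

Take a direction $e$ with components in $[0,1]$, supported on $n>2k$. The function $\phi(\zeta)=f(u+\zeta e)$ is real on the real axis and has $\operatorname{Im}\phi\ge0$ on the upper unit semicircle. Its Taylor coefficients are

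$$
\phi_j=\frac2\pi\int_0^\pi\operatorname{Im}\phi(e^{i\theta})\sin j\theta\,d\theta\qquad(j\ge1).
$$

Since $|\sin j\theta|\le j\sin\theta$, they obey Rogosinski's inequality $|\phi_j|\le j\phi_1$ [17].

For $n\ge2k$, the derivative $\partial_n$ is taken along the indicator of $\{l>n\}$. This proves $g_n\ge0$ and the last two bounds in (15). The first of these two implies $\phi'(\zeta)\ge\phi'(0)e^{-4\zeta}$ for $\zeta>0$. As $\phi\le0$, integration gives $g_n\le4|f|$. Reflection of the chain covers $n<2k$.

For (16), fix $n\ge2k$ and let $\partial_*=\partial_n-\partial_{n+1}=\partial/\partial u_{n+1}$. This too is an allowed direction, so $q=\partial_*f=g_n-g_{n+1}\ge0$ and $|\partial_*q|\le4q$.

All directions $\alpha\partial_*+\beta\partial_{n+1}$ with $\alpha,\beta\in[0,1]$ are allowed as well. By polarization, every second and third derivative of $f$ in this plane is at most $cg_n$ in modulus. In particular $g_n$ changes by at most a constant factor over a unit distance.

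Expand the inequality $q\ge0$ at $x_{n+1}\pm\eta$, as in Glaeser's inequality [18]. This gives $|\partial_{n+1}q|\le q/\eta+c\eta g_n$. Therefore

$$
|\partial_n^2f-\partial_{n+1}^2f|=|\partial_*q+2\partial_{n+1}q|\le c\left[(g_n-g_{n+1})/\eta+\eta g_n\right].
$$

The first term telescopes to at most $cg_{2k}/\eta$. Adding the reflected estimate, and bounding the unpaired terms by (15), proves (16).

Now compare with family I at $a=s^{-2}$ and $a-b=2\delta'$, where $\delta'=\delta\pm\Lambda s$ and $\Lambda$ is a large constant. Rescaling $H$ does not change $m_k$, so both chains may be normalized to have $\mathbb E\ln J=-\mathbb E\ln h$. For small $s$ the moments then compare as follows.

- The means of $x_n$ are $\delta s^2$ and $\delta's^2+O(s^4)$.
- In both chains $\mathbb E(x_1^2+x_2^2)=4s^2+O(s^4)$. The second moments thus differ by $(-1)^n\rho s^2+O(s^4)$, with $\rho$ bounded and independent of $n$.
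- In both chains $\mathbb E|x_n|^je^{4|x_n|}=O(s^j)$ for $j\le3$.

Following Lindeberg's replacement method, draw each $x_n$ independently from family I with probability $\theta$, and from the given chain otherwise. Then $d\,\mathbb Ef/d\theta$ is the sum over $n$ of the difference between the two averages of $f_n(x)=\mathbb E[f\mid x_n=x]$.

By (15), $|f_n'''(x)|\le18e^{4|x|}f_n'(0)$. Also $f_n'(0)$ and $f_n''(0)$ differ from $\mathbb Eg_n$ and $\mathbb E\partial_n^2f$ by $O(s)\mathbb Eg_n$. Taylor expansion gives

$$
\frac{d\,\mathbb Ef}{d\theta}=[\pm\Lambda+O(1)]\,s^3\sum_n\mathbb Eg_n+\frac{\rho s^2}{2}\,\mathbb E\sum_n(-1)^n\partial_n^2f ,
$$

where the $O(1)$ term is independent of $\Lambda$ once $s$ is small enough.

Use (16) with $\eta=s$, and choose $\Lambda$ to dominate the constants. Then $\pm\,d\,\mathbb Ef/d\theta\ge-cs\,|\mathbb Ef|$. Integrating in $\theta$ and letting both ends recede,

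$$
e^{-cs}\,\big|\ln m^{\rm I}_{\rm typ}(\delta+\Lambda s)\big|\le|\ln m_{\rm typ}|\le e^{cs}\,\big|\ln m^{\rm I}_{\rm typ}(\delta-\Lambda s)\big| .
$$

By (2), $8\ln m^{\rm I}_{\rm typ}(\delta')=\psi(\delta')-\psi(1/2s^2)$. Equation (3) follows.

*The Ising transition.* When $a,b\to\infty$ at fixed ratio, (2) reduces to the pure result $m^8=1-h^2/J^2$ [1]. At weak disorder, (3) gives the whole crossover. For $\delta\gg1$ it yields $m_{\rm typ}\propto\delta^{1/8}$, while for $\delta\ll1$ it yields the essential singularity $e^{-1/(8\delta)}$. This is far smaller than Fisher's power law $\delta^{(3-\sqrt5)/2}$ for the arithmetic mean [6].

For $w=1$, $(1+V_n)^{-1/2}$ is the magnetization $m_{\rm s}$ of a free end spin [2]. Equation (14) therefore says that the pure relation $m=m_{\rm s}^{1/4}$ survives exactly in family I, for the geometric means.

*The anisotropy transition.* When $h=0$, the matrix $B$ separates into its odd and even sublattices, and $m_k$ is a product of two Ising magnetizations. Each factor takes $J^x$ and $J^y$ from different bonds. So (3) applies to each factor, with $J^y$ in place of $h$, even if $J_i^x$ and $J_i^y$ are correlated on the same bond. This gives the last row of Table I. The same separation, together with (2), gives the third row.

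The second row follows from (2) and the duplication formula for $\psi$. Switching on the random field multiplies $m_{\rm typ}$ by exactly

$$
\exp\left\{\tfrac18\left[\psi(\delta-\tfrac12)-\psi(\delta)\right]\right\}.
$$

A rotation about the $z$ axis exchanges $a$ and $b$, up to a shift by one site. Family II is therefore magnetized along $x$ for $\delta>\frac12$, along $y$ for $\delta<-\frac12$, and along neither for $|\delta|<\frac12$. These boundaries match those of the two-channel continuum wire [5]. At each of them the typical magnetization has the singularity of a single Ising chain, including the coefficient $\frac18$.

The closed form for family II needs a field of zero mean and the stated staggering, whose relative size is of order $1/a$ for $b\sim a\gg1$. I have not proved an analogue of (3) for the anisotropy transition in a field of nonzero mean. The method also gives only $\mathbb E\ln m$, and the full distribution of $m$ along the crossover remains to be found.
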